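\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\E}{E}

\begin{document}

\title{Universality of Randomized\\ Rumor Spreading Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quasirandom rumor spreading replaces the independent calls of the push protocol by one random entry point into a fixed list of neighbors. Doerr, Huber and Levavi showed that on the complete graph this does not increase the leading constant of the run-time, even when messages are lost. They asked what happens on other networks.

We prove a comparison theorem that assumes nothing about the network except bounds on its degrees. It covers all regular graphs of large degree $d$ and all graphs of minimum degree $d\ge\ln^{20}n$. The probability that the rumor passes from one vertex to another in $t$ rounds, and the expected number of disjoint routes between two sets, are the same for both protocols up to a factor $\exp(O((t+\ln n)\ln\ln d/\ln d))$, unless they are exponentially small. The lists and the constant loss rate are arbitrary, and the exponent is best possible.

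We then determine the leading constant of the quasirandom broadcast time on hypercubes and on almost regular expanders of growing degree, including random graphs, for all lists and all loss rates. To first order the quasirandom protocol is never slower than the classical one on these networks, and it is faster exactly when the degree is $O(\log n)$. On the $d$-cube without losses it needs about $1.753\,d$ rounds instead of $1.889\,d$.
\end{abstract}

{\sloppy
\section{Introduction}

Suppose that one node of a network holds a piece of information that all others need. In \emph{randomized rumor spreading}, every node that has the information keeps sending it to random neighbors. This needs no coordination, often finishes in logarithmic time, and tolerates lost messages. It is natural to ask how much of this is due to the independence of the calls.

Doerr, Huber and Levavi~\cite{DHL13} studied this question for the complete graph. They showed that a quasirandom protocol, in which each node chooses only its first addressee at random, copes with message loss as well as the classical one. They expressed the belief that this holds for most natural networks, and they named hypercubes and random graphs as the cases that call for a precise analysis.

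In this paper we compare the two protocols on all graphs of large degree. As an application we confirm their belief for hypercubes, random graphs and expanders.

\subsection{Randomized Rumor Spreading}

Let $G=(V,E)$ be a graph on $n$ vertices in which one vertex $s$ is informed. In the \emph{fully random} protocol, in every round each informed vertex calls a uniformly random neighbor. Each call independently delivers the rumor with a fixed probability $p\in(0,1]$. The \emph{broadcast time} $T$ is the number of rounds until all vertices are informed.

For $p=1$, Frieze and Grimmett~\cite{FG85} proved that $T=(1+o(1))(\log_2n+\ln n)$ on the complete graph with high probability (w.h.p.), that is, with probability $1-o(1)$. The same holds on sufficiently dense random graphs~\cite{FHP10} and on almost regular expanders~\cite{PPSS15}. For general $p$ the time on such expanders is $(1+o(1))(\log_{1+p}n+\frac1p\ln n)$, see~\cite{DPR21}. For the hypercube, Feige, Peleg, Raghavan and Upfal~\cite{FPRU90} proved $T=\Theta(\log n)$, and the constant is known to be larger than on the complete graph~\cite{PPSS15}.

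More is known in continuous time. Passage times between two vertices of the hypercube were studied in~\cite{FP93,BK97} and determined by Martinsson~\cite{Mar16,Mar18}. Recent work treats cover times of branching random walks on the cube~\cite{Zha26} and universality for mean-field first-passage percolation with independent edge weights~\cite{DK26}.

\subsection{Quasirandom Rumor Spreading}

In the \emph{quasirandom} protocol of Doerr, Friedrich and Sauerwald~\cite{DFS14}, every vertex has a cyclic list of its neighbors. Once informed, it starts at a uniformly random position and then follows the list. Calls again succeed independently with probability $p$, and the sender does not notice failures. The lists are fixed in advance and may be chosen by an adversary.

For $p=1$ and all lists, $O(\log n)$ rounds suffice on hypercubes, random graphs and strong expanders~\cite{DFS14}. The only sharp run-time bounds known to us concern the complete graph: see~\cite{ADHP09,FH09} for $p=1$ and the upper bound of~\cite{DHL13} for general $p$. In experiments on the $12$-cube, the quasirandom protocol is about ten percent faster than the fully random one, with and without losses~\cite{DFKS11}. On the other hand, a cut vertex with a bad list can make it much slower~\cite{DFS14}. Any general comparison has to allow for this.

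\subsection{Robustness on General Networks}

Our main result, stated precisely as Theorem~\ref{thm:compare}, shows that on every network of large degree the dependence among the calls of a vertex has only a subexponential effect.

\emph{Main Result:} Let all degrees lie between $d$ and $\exp(d^{1/20})$, and let $X,Y\subseteq V$ be disjoint. Count the vertex-disjoint routes along which the rumor passes from $X$ to $Y$ within $t$ rounds. Unless it is exponentially small, the expectation of this number is the same for the fully random and the quasirandom protocol, up to a factor
\[
\exp\Big(O\Big((t+\ln n)\frac{\ln\ln d}{\ln d}\Big)\Big).
\]
The order of the exponent cannot be improved.

For single vertices $X$ and $Y$, this compares the probabilities of delivery by round $t$. For larger sets it compares robustness in a strong sense. Let $t=O(\log n)$ and $d\to\infty$, and consider an adversary who sees all random choices and then crashes vertices to stop the rumor. If against one protocol he needs $n^{a}$ crashes with probability at least $1/2$, for a fixed $a>0$, then against the other he needs $n^{a-o(1)}$ crashes with probability $1-\exp(-n^{a-o(1)})$. The theorem holds for a wide class of protocols, and it even allows the failures of a sender to be bursty or permanent.

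To state the applications, let $g_R(y)=y/p$, and let $g_Q(y)$ be the solution $\rho\ge0$ of
\[
(1-p)^{\lfloor\rho\rfloor}\big(1-p(\rho-\lfloor\rho\rfloor)\big)=e^{-y}.
\]
For $p=1$ this means $g_Q(y)=1-e^{-y}$. We have $g_Q(y)<g_R(y)$ for all $y>0$. We write $g=g_R$ for the fully random and $g=g_Q$ for the quasirandom protocol. For $\alpha\in[0,1]$ and $\tau>\alpha$ put
\[
\Phi(\alpha,\tau)=\min_{\lambda>0}\Big(\tau\ln\frac{p\tau}{e\lambda}+\frac\lambda p+\alpha\ln\sinh\lambda+(1-\alpha)\ln\cosh\lambda\Big).
\]
Let $\tau_p(\alpha)=\inf\{\tau>\alpha:\Phi(\alpha,\tau)>0\}$ and $H(\alpha)=-\alpha\ln\alpha-(1-\alpha)\ln(1-\alpha)$.

\begin{theorem}\label{thm:cube}
Fix $p\in(0,1]$. On the $d$-dimensional hypercube, for all lists, both protocols satisfy w.h.p.
\[
T=(c+o(1))\,d,\qquad c=\max_{0\le\alpha\le1}\big(\tau_p(\alpha)+g(H(\alpha))\big).
\]
The quasirandom constant $c_Q$ is strictly smaller than the fully random constant $c_R$.
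\end{theorem}

Numerically, $c_Q\approx1.753$ and $c_R\approx1.889$ for $p=1$. For $p=1/2$ we get $c_Q\approx2.999$ and $c_R\approx3.319$. So the advantage seen in the experiments persists in the limit.

As in~\cite{PPSS15,DPR21}, an \emph{expander sequence} is a sequence of graphs with all degrees $(1+o(1))d$, where $d\to\infty$, and with all adjacency eigenvalues but the largest being $o(d)$ in absolute value. Examples are complete graphs and, w.h.p., random regular graphs of growing degree and $G(n,q)$ with $nq/\ln n\to\infty$.

\begin{theorem}\label{thm:exp}
Fix $p\in(0,1]$. On every expander sequence, for all lists and every starting vertex, both protocols satisfy w.h.p.
\[
T=(1+o(1))\Big(\log_{1+p}n+d\,g\Big(\frac{\ln n}{d}\Big)\Big).
\]
\end{theorem}

The fully random case of Theorem~\ref{thm:exp} is known~\cite{DPR21}. For the quasirandom protocol the second term is $(1+o(1))\frac1p\ln n$ if $d/\ln n\to\infty$, and it is smaller by a constant factor or more if $d=O(\ln n)$. For $p=1$ and $d=o(\ln n)$ the protocol needs $(1+o(1))\log_2n$ rounds, which is optimal for any protocol with one call per vertex and round.

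Several ideas in our proofs come from elsewhere. Spread measures are taken from the theory of expectation thresholds~\cite{Tal10,FKNP21}, and our use of a planted second moment is close in spirit to~\cite{MNSZ22}. Those results give away a constant factor per element, which here would be a factor $e^{\Theta(t)}$. Our main task is to avoid that loss in the presence of dependent calls. Growing sets from both ends goes back to~\cite{FPRU90,BK97,DFS14}. The hypercube calculation adapts first moment and convexity arguments of~\cite{FP93,Mar18}. Self-bounding functions were applied to rumor spreading in~\cite{DPR21}.

\subsection{Organization of the Paper}

Section~\ref{sec:tools} introduces notation and tools. Section~\ref{sec:compare} proves the comparison theorem and its optimality. The lower bounds of Theorems~\ref{thm:cube} and~\ref{thm:exp}, which are the easier half, are shown in Section~\ref{sec:lower}. The upper bounds follow in Section~\ref{sec:upper}.

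\section{Probabilistic Tools}\label{sec:tools}

Let $\Gamma(u)$ be the neighborhood of $u$, and let all degrees be at least $d$. In a \emph{protocol}, each vertex $u$ draws in advance a sequence $\xi_u(1),\xi_u(2),\dots$ in $\Gamma(u)\cup\{\bot\}$, independently of the other vertices. It informs $\xi_u(j)$ in the $j$th round after being informed. The value $\bot$ stands for a lost message, and ``$u$ calls $w$'' will always refer to a successful call.

\begin{defi}
A protocol is \emph{balanced} if for all $u$ and $w\in\Gamma(u)$ we have $\Pr(\xi_u(j)=w)=p/\deg u$ for all $j$, and $\Pr(\xi_u(j')=w\mid\xi_u(j)=w)\le d^{-1/2}$ for all distinct $j,j'\le\ln d$.
\end{defi}

The fully random protocol is balanced, and so is the quasirandom one with any lists.

A \emph{call} $c=(u,j,w)$ has \emph{tail} $u$, \emph{delay} $j\ge1$, \emph{head} $w\in\Gamma(u)$ and \emph{weight} $\pi(c)=p/\deg u$. It is \emph{open} if $\xi_u(j)=w$. For a set $S$ of calls let $\pi(S)=\prod_{c\in S}\pi(c)$. If the tails are distinct, this is the probability that all of $S$ is open. A \emph{route} is a nonempty sequence of calls $c_i=(v_{i-1},j_i,v_i)$ with distinct vertices $v_0,v_1,\dots$. Its \emph{duration} is $\sum_ij_i$. A vertex $v\ne s$ is informed by round $t$ exactly if there is an open route from $s$ to $v$ of duration at most $t$. In particular, whether some vertex of a set $A$ is informed by round $t$ does not depend on the calls of $A$.

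Let $P$ be the transition matrix of the simple random walk and $M_t=(I+pP)^t$. Then $M_t(x,y)$ is the total weight of all walks with delays from $x$ to $y$ of duration at most $t$. It bounds the probability that the rumor gets from $x$ to $y$ in $t$ rounds.

Besides the Chernoff bounds, the bounded differences inequality and the Lov\'asz local lemma, we use the following two facts.

\begin{lemma}\label{lem:trials}
In a finite sequence of trials, let $q_i$ be the success probability of the $i$th trial given the past. The probability that $\sum_iq_i\ge m$ and at most $a$ trials succeed is at most $e^{a-m/2}$.
\end{lemma}
\begin{proof}
If $Z_i$ indicates success, then $\exp(\sum_{i\le j}(q_i/2-Z_i))$ is a supermartingale.
\end{proof}

\begin{lemma}[McDiarmid and Reed~\cite{MR06}]\label{lem:self}
Let $Z\ge0$ be a function of independent random variables, and let $Z_i$ be a function of all of them but the $i$th. If $0\le Z-Z_i\le1$ for all $i$ and $\sum_i(Z-Z_i)\le aZ$, then for $x>0$,
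\[
\Pr(Z\le\E Z-x)\le\exp\Big(-\frac{x^2}{2(a\E Z+x/3)}\Big).
\]
\end{lemma}

\section{Comparison of Protocols on General Graphs}\label{sec:compare}

Fix disjoint sets $X,Y\subseteq V$ and an integer $t\ge1$. Let $N$ be the largest number of vertex-disjoint open routes from $X$ to $Y$ of duration at most $t$. The least number of vertices that meet all such open routes lies between $N$ and $(t+1)N$. Hence the next theorem implies the statement on crashes in the introduction.

\begin{theorem}\label{thm:compare}
For every $p\in(0,1]$ there are constants $C$ and $d_0$ with the following property. Let all degrees of $G$ lie between $d\ge d_0$ and $\exp(d^{1/20})$, and let $L\ge\max\{t,\ln n\}$. Let $N_A$ and $N_B$ be the values of $N$ for two balanced protocols with success probability $p$. If $\E N_A\ge e^{-L}$, then
\[
\E N_B\ge\exp\Big(-CL\,\frac{\ln\ln d}{\ln d}\Big)\E N_A.
\]
Moreover, $\Pr(N_B\le\frac12\E N_B)\le\exp(-\E N_B/(10t))$.
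\end{theorem}

In this section $d$ is large, implicit constants depend only on $p$, and $\Lambda=L\ln\ln d/\ln d$. Since $L\ge\ln d$, we have $L=e^{O(\Lambda)}$. Also, a set with $O(L)$ elements has $e^{O(\Lambda)}$ subsets of size $O(L/\ln d)$.

For later use we fix a set $W\subseteq V$. A route is \emph{admissible} if it leads from $X$ to $Y$, has duration at most $t$, and has all its tails in $W$. We now let $N$ count only admissible routes. The theorem is the case $W=V$.

\begin{defi}
A measure $\mu$ on the admissible routes $\gamma$ is \emph{spread} if $\mu(z\in\gamma)\le1$ for every vertex $z$, and $\mu(S\subseteq\gamma)\le\pi(S)$ for every nonempty union $S$ of at most $L/\sqrt{\ln d}$ vertex-disjoint routes.
\end{defi}

\begin{lemma}\label{lem:key}
If there is a spread measure of total mass $|\mu|\ge e^{-L}$, then every balanced protocol satisfies $\E N\ge e^{-O(\Lambda)}|\mu|$.
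\end{lemma}

The proof is a second moment argument. Its main difficulty is that two routes can overlap in exponentially many patterns. We first modify the routes so that a second route which leaves the first is unlikely to return quickly. Then only patterns with $O(L/\ln d)$ pieces matter, and there are only $e^{O(\Lambda)}$ of those.

\subsection{Straightening the Routes}

Let $D=\lfloor d^{1/10}\rfloor$. A \emph{shortcut} of a route joins two of its vertices $v_a$ and $v_b$ with $b-a\ge D$, either by an edge or by a path of length two through a vertex of $W$ outside the route. A route without shortcuts is \emph{straight}. Every vertex of $W$, and every vertex of the route itself, has at most $2D$ neighbors on a straight route.

\begin{lemma}\label{lem:straight}
There is a measure $\mu^*$ of mass $|\mu|$ on straight admissible routes such that
\begin{equation}\label{eq:spread}
\mu^*(z\in\gamma)\le e^{O(\Lambda)}\quad\text{and}\quad\mu^*(S\subseteq\gamma)\le e^{O(\Lambda)}\pi(S)
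\end{equation}
for all vertices $z$ and all nonempty unions $S$ of $O(L/\ln d)$ vertex-disjoint routes.
\end{lemma}
\begin{proof}
As long as $\gamma$ has a shortcut, replace the part from $v_a$ to $v_b$ by it, using one or two \emph{new} calls of delay one. The route stays admissible and loses at least $D-2$ calls. After at most $2t/D$ steps we obtain a straight route $\gamma^*$. Let $\mu^*$ be the image of $\mu$.

Let $\Delta$ be the maximum degree, and note that $(\Delta/p)^{4t/D}=e^{O(\Lambda)}$. Each vertex of $\gamma^*$ is within distance $2t/D$ of $\gamma$. Hence $\mu^*(z\in\gamma)\le2\Delta^{2t/D}$, which is the first bound.

For the second, we may assume $|S|\le t$. If $S\subseteq\gamma^*$, the new calls in $S$ form a set $S_1$ of size at most $4t/D$. There are $e^{O(\Lambda)}$ choices for $S_1$, and each has $\pi(S_1)\ge e^{-O(\Lambda)}$. If $S_1\ne S$, then $\gamma$ contains $S\setminus S_1$, a union of $O(L/\ln d)$ disjoint routes. Such $\gamma$ have mass at most $\pi(S\setminus S_1)\le e^{O(\Lambda)}\pi(S)$. If $S_1=S$, we use the first bound for a vertex of $S$.
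\end{proof}

\subsection{Linked Calls}

Fix the protocol and let $U=\lfloor\frac12\ln d\rfloor$. Two calls $c,c'$ with the same tail, different heads and delays at most $U$ are \emph{linked} if $\Pr(c'\text{ open}\mid c\text{ open})\ge d^{-1/2}$. The relation is symmetric since $\pi(c)=\pi(c')$. Each call is linked to at most $U\sqrt d$ others. In the quasirandom protocol, linked calls go to nearby entries of a list.

Step $i$ of a route is \emph{special} if $c_i$ is linked to a call with head among $v_{i-1-D},\dots,v_{i-1}$, or if $v_i$ is the head of a call linked to one of $c_{i-D},\dots,c_{i-1}$. Let $J=\lceil15L/\ln d\rceil$.

\begin{lemma}\label{lem:special}
The routes with at least $J$ special steps have $\mu^*$-mass at most $|\mu|/2$.
\end{lemma}
\begin{proof}
Given the earlier calls and the delay $j_i$, at most $(D+1)U^2\sqrt d+DU\sqrt d$ choices of $v_i$ make step $i$ special. Their total weight is at most $d^{-1/3}$, while all choices together have weight at most one. There are $n$ starting vertices, at most $2^t$ sequences of delays, and at most $2^t$ sets of $J$ steps. So the routes in question have total weight at most $n4^td^{-J/3}\le e^{-2.5L}$. By~\eqref{eq:spread}, their mass is at most $e^{-2L}\le|\mu|/2$.
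\end{proof}

Let $\nu$ be the restriction of $\mu^*$ to the routes with fewer than $J$ special steps.

\subsection{Overlaps of Two Routes}

Fix $\gamma$ with $\nu(\gamma)>0$. For a call $c$ let $\hat\pi(c)=\Pr(c\text{ open}\mid\gamma\text{ open})$, and extend $\hat\pi$ multiplicatively to sets of calls. Given that $\gamma$ is open, the vertices are still independent. Also $\hat\pi(c)=\pi(c)$ unless the tail of $c$ is a tail of $\gamma$.

\begin{lemma}\label{lem:overlap}
Summing over all routes $\gamma'$ that share a vertex with $\gamma$, we have
\[
\sum_{\gamma'}\nu(\gamma')\,\frac{\hat\pi(\gamma')}{\pi(\gamma')}\le e^{O(\Lambda)}.
\]
\end{lemma}
\begin{proof}
If $\gamma'$ and $\gamma$ have no common tail, the fraction equals one. By~\eqref{eq:spread}, such routes contribute $e^{O(\Lambda)}$.

Now let $u$ be a common tail, with calls $c$ in $\gamma$ and $c'$ in $\gamma'$. The \emph{excursion} at $u$ is the part of $\gamma'$ from $u$ to its next vertex on $\gamma$, if there is one. We call $u$ \emph{shared} if $c=c'$. Otherwise $u$ is a \emph{break} if one of the following holds.
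\begin{enumerate}[(a)]
\item The excursion does not exist or has duration more than $U$.
\item The delay of $c$ is more than $U$.
\item The call $c'$ is linked to $c$ and has its head on $\gamma$.
\end{enumerate}
In the remaining case the excursion at $u$ is called a \emph{detour}.

At most $1+2t/U$ breaks satisfy (a) or (b). In case (c), write $c=c_i$ and let $v_h$ be the head of $c'$. Since $\gamma$ is straight, $|h-(i-1)|<D$. So step $i$ is special if $h<i-1$, and step $h$ is special if $h>i$. The calls of $\gamma'$ have distinct tails and distinct heads, so case (c) occurs at most $2J$ times. Hence the number of breaks is at most $J'=2J+1+2t/U=O(L/\ln d)$.

Let $S\subseteq\gamma'$ consist of the calls of $\gamma'$ at shared vertices and breaks, together with all detours. Then $\hat\pi(\gamma')/\pi(\gamma')=\hat\pi(S)/\pi(S)$. A maximal run of consecutive calls of $\gamma'$ in $S$ ends with the call of a break, or at the last vertex of $\gamma$ or $\gamma'$. So $S$ is a union of at most $J'+2$ disjoint routes. By~\eqref{eq:spread}, it suffices to show that $\sum_S\hat\pi(S)\le e^{O(\Lambda)}$, where $S$ ranges over all sets arising in this way.

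\begin{claim}
The possible detours at a given vertex $u$ have total $\hat\pi$-weight at most $d^{-1/3}$.
\end{claim}

There are at most $2DU$ detours that consist of a single call $c'$. Each has $\hat\pi(c')\le d^{-1/2}$. If $c$ and $c'$ have the same head, this holds because the protocol is balanced, and otherwise because they are not linked. For longer detours there are at most $2^U\le d^{0.35}$ sequences of delays. Given the delays, the choices for each call but the last have total $\hat\pi$-weight at most one. The last call starts at a vertex of $W$ outside $\gamma$ and ends on $\gamma$, so its choices have weight at most $2D/d$. The total is at most $2DUd^{-1/2}+2Dd^{-0.65}\le d^{-1/3}$, which proves the claim.

We now sum over $S$. There are $e^{O(\Lambda)}$ choices for the set of breaks. There are also $e^{O(\Lambda)}$ choices for the delays of their calls, as these sum to at most $t$. Summing $\hat\pi$ over the heads gives at most one per break. Shared calls have $\hat\pi=1$.

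If there are at least $J$ detours, then the choice of the shared vertices and of the detours contributes at most $2^t2^td^{-J/3}\le1$ by the claim. Suppose there are fewer than $J$ detours. There are $e^{O(\Lambda)}$ choices for their starting vertices, and each detour contributes at most one. A maximal run of shared calls ends at a break, at the start of a detour, or at the last vertex of $\gamma$ or $\gamma'$. So the shared vertices form at most $J+J'+2$ intervals of $\gamma$, and there are $e^{O(\Lambda)}$ choices for them.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:compare}}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We use the random ordering proof of the Caro--Wei bound, with weights. Give each open route $\gamma$ with $\nu(\gamma)>0$ an independent exponential clock of rate $f(\gamma)=\nu(\gamma)/\pi(\gamma)$. Keep $\gamma$ if its clock rings first among those of the open routes that meet it. The kept routes are disjoint. Let $F(\gamma)$ be the sum of $f$ over the open routes that meet $\gamma$, including $\gamma$ itself. By Jensen's inequality and Lemmas~\ref{lem:special} and~\ref{lem:overlap},
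\[
\E N\ge\sum_\gamma\pi(\gamma)\E\Big(\frac{f(\gamma)}{F(\gamma)}\,\Big|\,\gamma\text{ open}\Big)\ge\sum_\gamma\frac{\nu(\gamma)}{\E(F(\gamma)\mid\gamma\text{ open})}\ge e^{-O(\Lambda)}|\mu|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Run protocol $A$ and select, by a fixed rule, a largest family of disjoint open admissible routes. Let $\mu(\gamma)$ be the probability that $\gamma$ is selected, so $|\mu|=\E N_A$. At most one selected route contains a given vertex. At most one contains a given nonempty set $S$ of calls, and only if $S$ is open. Hence $\mu$ is spread, and Lemma~\ref{lem:key} applied to $B$ gives the first assertion.

For the second, let $N_u$ be the value of $N$ when $u$ may not be used as a tail. Then $0\le N-N_u\le1$. The difference is nonzero only for tails of a fixed largest family, so $\sum_u(N-N_u)\le tN$. Lemma~\ref{lem:self} now gives, for every $W$,
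\begin{equation}\label{eq:conc}
\Pr\big(N\le\tfrac12\E N\big)\le\exp\big(-\E N/(10t)\big).\qedhere
\end{equation}
\end{proof}

\subsection{Optimality of the Exponent}

\begin{prop}
Let $p=1$. For all large $d$ there are a graph with degrees between $d$ and $3d$, lists, two vertices and a time $t\ge\ln n$ such that the rumor passes from the first vertex to the second within $t$ rounds with probability at least $1/2$ in the fully random protocol, but with probability $\exp(-\Omega(t\ln\ln d/\ln d))$ in the quasirandom one.
\end{prop}
\begin{proof}
Let $m=\lceil\ln d\rceil$. Take disjoint cliques $C_0,\dots,C_m$ on $d+1$ vertices each, and further vertices $z_0,\dots,z_m$. Join $z_i$ to all of $C_i$. For $i<m$, join it also to $\lceil d/\ln d\rceil$ vertices of $C_{i+1}$, and make these consecutive in its list.

In the fully random protocol, $z_i$ calls $C_{i+1}$ after $O(\ln d)$ rounds in expectation, and $z_{i+1}$ is informed after another $O(\ln d)$ rounds in expectation. By Markov's inequality, some $t=\Theta(m\ln d)$ suffices to get from $z_0$ to $z_m$ with probability $1/2$. In the quasirandom protocol, $z_i$ calls $C_{i+1}$ within $t$ rounds with probability at most $2/\ln d$. All of $z_0,\dots,z_{m-1}$ must do so, which has probability at most $(2/\ln d)^m$.
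\end{proof}

\section{Lower Bounds for the Broadcast Time}\label{sec:lower}

From now on the protocol is either the fully random or the quasirandom one, all degrees are $(1+o(1))d$, and $d\to\infty$. For $a\in[0,1]$ let
\[
\omega(a)=d\,g(a\ln n/d)\le\tfrac ap\ln n.
\]
This is how long the slowest of $n^a$ vertices has to wait after its neighbors are informed.

To make this precise, let $\ell$ be the inverse of $g$, with $\ell=\infty$ on $[1,\infty)$ in the quasirandom case with $p=1$. Let $f_u(r)$ be the probability that a given neighbor is not among the first $r$ calls of $u$. It equals $\exp(-\ell(r/\deg u))$ in the quasirandom and $\exp(-(1+o(1))\ell(r/\deg u))$ in the fully random protocol. In both cases $\ell(\rho+\rho')\ge\ell(\rho)+p\rho'$. So for fixed $\e>0$ and large $n$,
\begin{align}
f_u(r)&\le n^{-(a+p\e/2)/d}&&\text{if }r\ge\omega(a)+\e\ln n,\label{eq:fup}\\
f_u(r)&\ge n^{-(a-p\e/2)/d}&&\text{if }0\le r\le\omega(a)-\e\ln n.\label{eq:flow}
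\end{align}

\begin{lemma}\label{lem:lower}
Fix $a\in(0,1]$ and $b,\e>0$, and let $\sigma=O(\ln n)$ be a positive integer. Let $Z$ be a set of $n^{a-o(1)}$ vertices $v$ with $M_{\sigma+1}(s,v)\le n^{-b}$. Then w.h.p.\ $T\ge\sigma+\omega(a)-\e\ln n$.
\end{lemma}
\begin{proof}
Let $r=\lfloor\omega(a)-\e\ln n\rfloor$. If $r\le0$, we use that a fixed $v\in Z$ is w.h.p.\ uninformed at time $\sigma$. Otherwise, let $E_v$ be the event that no neighbor calls $v$ with delay at most $r$. By~\eqref{eq:flow}, $\Pr(E_v)\ge n^{-a+p\e/3}$. We will find $Z'\subseteq Z$ of size $n^{a-o(1)}$ such that, uniformly for distinct $v,v'\in Z'$,
\[
\Pr(E_v\cap E_{v'})\le(1+o(1))\Pr(E_v)\Pr(E_{v'}),\qquad\Pr(v\text{ informed by }\sigma+r\mid E_v)=o(1).
\]
By Chebyshev's inequality, the number of events $E_v$ with $v\in Z'$ that occur is then w.h.p.\ asymptotic to its mean, which tends to infinity. By Markov's inequality, most of these $v$ are uninformed at time $\sigma+r$. Note that under $E_v$, the vertex $v$ can be informed by time $\sigma+r$ only through a neighbor informed by time $\sigma$.

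If $d\le\ln^2n$, choose $Z'$ greedily with disjoint neighborhoods, so that the $E_v$ are independent. The event that $\Gamma(v)$ is reached by time $\sigma$ is independent of $E_v$. Its probability is at most $\sum_{u\in\Gamma(v)}M_\sigma(s,u)\le\frac{2d}pM_{\sigma+1}(s,v)=o(1)$.

If $d>\ln^2n$, then $f_u(r)=1-O(1/\ln n)$. Let $q(v,v')$ be the expected number of vertices that call both $v$ and $v'$ with delay at most $r$. Since $\sum_{v'}q(v,v')\le2r^2$, we can choose $Z'$ greedily with all $q(v,v')\le1/\ln n$. Multiplying over the callers gives $\Pr(E_v\cap E_{v'})\le e^{2q(v,v')}\Pr(E_v)\Pr(E_{v'})$. Conditioning on $E_v$ raises the probability of a route with $O(\ln n)$ calls by at most a constant factor. So the conditional probability above is $O((\sigma+r)M_{\sigma+1}(s,v))=o(1)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:exp}]
Let $\sigma=\lfloor(1-\e)\log_{1+p}n\rfloor$. Then $\sum_vM_{\sigma+1}(s,v)\le2n^{1-\e}$, so all but $o(n)$ vertices have $M_{\sigma+1}(s,v)\le n^{-\e/2}$. Apply Lemma~\ref{lem:lower} with $a=1$.
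\end{proof}

For the hypercube we need some properties of $\Phi$. The minimum defining it is attained at the unique $\lambda$ with
\begin{equation}\label{eq:saddle}
\tau=\lambda/p+\lambda\big(\alpha\coth\lambda+(1-\alpha)\tanh\lambda\big).
\end{equation}
Hence $\Phi$ is smooth, with $\partial_\tau\Phi=\ln(p\tau/\lambda)>0$ and $\partial_\alpha\Phi=\ln\tanh\lambda$. It tends to infinity with $\tau$. As $\tau\downarrow\alpha$ it tends to $\alpha\ln(p\alpha/e)$, which is negative for $\alpha>0$ and zero for $\alpha=0$. It follows that $\tau_p$ is continuous on $[0,1]$, that $\tau_p(\alpha)>\alpha$ for $\alpha>0$, and that $\tau_p'$ is bounded near $1$.

Let $s=0$, and fix $d'\le d$ of the coordinates. A \emph{word} is a sequence of letters, each either one of these coordinates (a \emph{move}) or $\bot$. A word with $m$ moves has weight $(p/d)^m$, and its \emph{sum} is the sum of its moves in $\mathbb F_2^{d'}$. Let $w_l(z)$ be the total weight of the words of length $l$ with sum $z$. Multiplying the exponential generating functions of the letters gives
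\begin{equation}\label{eq:gf}
\sum_lw_l(z)\frac{(\lambda d/p)^l}{l!}=e^{\lambda d/p}(\sinh\lambda)^{|z|}(\cosh\lambda)^{d'-|z|}.
\end{equation}

\begin{proof}[Proof of the lower bound and of $c_Q<c_R$ in Theorem~\ref{thm:cube}]
Fix $\alpha\in(0,1)$ and $\tau\in(\alpha,\tau_p(\alpha))$. Let $Z$ be the set of vertices with $\lfloor\alpha d\rfloor$ ones, and let $l=\lfloor\tau d\rfloor$. For $d'=d$ we have $w_l(z)=M_l(0,z)$. So~\eqref{eq:gf} and Stirling's formula give $M_l(0,z)\le\exp(\Phi(\alpha,\tau)d+o(d))$ for $z\in Z$, and $\Phi(\alpha,\tau)<0$. Lemma~\ref{lem:lower} with $a=H(\alpha)/\ln2$ yields $T\ge(\tau+g(H(\alpha))-o(1))d$. The lower bound follows by continuity.

The function $g_Q\circ H$ has infinite slope at $\alpha=1$, while $\tau_p'$ is bounded there. Also $\tau_p(0)=0$. So the maximum defining $c_Q$ is attained where $H(\alpha)>0$, and there $g_Q(H(\alpha))<g_R(H(\alpha))$.
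\end{proof}

\section{Upper Bounds for the Broadcast Time}\label{sec:upper}

We split the way of the rumor to a vertex $v$ into four phases. The first phase informs a set $X$ of $n^\delta$ vertices. The middle phase leads from $X$ to a set $Y$ of the same size, and is handled by Lemma~\ref{lem:key}. The second to last phase leads from $Y$ to the neighborhood of $v$. In the final phase, $v$ waits for a call. The first three phases use the calls of disjoint sets of vertices.

Except in the middle phase, we need only that \emph{small sets are sparse}: for every $\eta>0$ and all sufficiently small $\delta>0$, for large $n$, every set $S$ with $|S|\le n^{2\delta}$ satisfies
\begin{equation}\label{eq:sparse}
\sum_{u\in S}|\Gamma(u)\cap S|\le\eta d|S|.
\end{equation}
It suffices to prove our theorems along subsequences. So we may assume that either $d/\ln n\to\infty$ (the \emph{dense case}) or $d=O(\ln n)$ (the \emph{sparse case}). Let $K_0=\lceil\sqrt{\min\{d,\ln n\}}\,\rceil$.

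\begin{prop}\label{prop:upper}
Assume that small sets are sparse. Let $0<\e<1$ and $0<\beta\le p\e/30$, and let $\delta>0$ be sufficiently small. For each $v\ne s$ let $\sigma(v)\ge0$ and $a(v)\in[0,1]$ be given, with $\sum_vn^{-a(v)}\le n^{o(1)}$. Suppose that for every set $X^*$ of $K_0+2$ neighbors of $s$ and every $v\ne s$ there is a partition $V=V_1\cup V_2\cup V_3$ with the following properties.
\begin{enumerate}[(P1)]
\item $V_1$ contains $s$ and $K_0$ vertices of $X^*$, and $G[V_1]$ has minimum degree at least $\beta d$. For fixed $X^*$, at most $K_0^3$ different sets $V_1$ occur.
\item $G[V_3]$ has minimum degree at least $\beta d$. At least $(1-4\beta)d$ neighbors of $v$ lie outside $V_1$ and have at least $\beta d$ neighbors in $V_3$.
\item Let $X\subseteq V_1$ and $Y\subseteq V_3$ have size at least $n^\delta$ and lie within distance $2\delta\log_2n$ of $s$ and $v$, respectively. Then with probability at least $1-n^{-3}$ there is an open route from $X$ to $Y$ of duration at most $\sigma(v)$ with all tails in $X\cup V_2$.
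\end{enumerate}
Then w.h.p.\ every $v$ is informed by time $\sigma(v)+\omega(a(v))+6\e\ln n$.
\end{prop}

In the proof we choose constants in the order $\kappa,k,C,\eta,\delta$. The integers $k$ and $C$ are sufficiently large, and $\kappa,\eta,\delta$ are sufficiently small, each in terms of all earlier constants. A vertex \emph{hits} a set if one of its first $k$ calls goes to this set. It hits a given neighbor with probability $(1+o(1))pk/d$.

\subsection{The First Phase}

W.h.p.\ the first $\lceil\e\ln n\rceil$ calls of $s$ reach $K_0+2$ distinct vertices. We condition on these calls and take such vertices as $X^*$.

\begin{lemma}\label{lem:first}
For each $V_1$, with probability $1-e^{-\Omega(K_0)}$ we find a set $X\subseteq V_1$ as in (P3) that is informed by time $2\e\ln n$. Only calls of vertices in $V_1\setminus X$ are revealed.
\end{lemma}
\begin{proof}
Generation zero consists of $K_0$ vertices of $X^*\cap V_1$. Given a generation $B$ of size $m$, reveal the first $k$ calls of its vertices, one vertex at a time. Put the newly discovered vertices of $V_1$ into the next generation, and stop when it has size $2m$.

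Let $S$ be the set of all vertices discovered by the end of this step, including $s$. Then $|S|\le4m$. By~\eqref{eq:sparse}, at most $8\eta m/\beta\le m/2$ vertices of $B$ have $\beta d/2$ or more neighbors in $S$. Each other vertex of $B$, when its turn comes, calls at least $\beta pk/4$ undiscovered vertices of $V_1$ in expectation, and never more than $k$. So with probability at least $\beta p/8$ it calls at least $\beta pk/8$ of them, which we count as a success.

For large $k$, any $\beta pm/64$ successes complete the next generation. If it is not completed, the success probabilities sum to at least $\beta pm/16$. By Lemma~\ref{lem:trials}, the step fails with probability at most $e^{-\beta pm/64}$. Let $X$ be the first generation of size at least $n^\delta$. It is informed by time $\lceil\e\ln n\rceil+k\delta\log_2n\le2\e\ln n$.
\end{proof}

By (P1), w.h.p.\ the first phase succeeds for all sets $V_1$ that occur.

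\subsection{The Second To Last Phase}

We explore this phase backward in time. A difficulty is that vertices which are close to each other in many lists tend to be called together. Say that a set $B$ \emph{spoils} a vertex $w\notin B$ if
\[
\sum_u\Pr(u\text{ hits both }w\text{ and }B)>\beta pk/4.
\]
The sum of the left side over all $w$ is at most $k\sum_u\Pr(u\text{ hits }B)\le2k^2|B|$. Hence at most $C_k|B|$ vertices are in $B$ or spoiled by $B$, where $C_k=1+8k/(\beta p)$. A set is \emph{clean} if it can be ordered so that no vertex is spoiled by the set of its predecessors.

Let $K=\lceil\kappa\ln n\rceil$, and let $\Gamma'$ be the set of neighbors of $v$ described in (P2). In the dense case, a set $A\subseteq\Gamma'$ is \emph{suitable} if it is clean and has size $K$. In the sparse case, it is suitable if it has size $\lceil\kappa\min\{d,\ln n\}\rceil$.

\begin{lemma}\label{lem:back}
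Let $A$ be suitable. With probability at least $1-n^{-3}$ we find a set $Y\subseteq V_3$ as in (P3) from each of whose vertices the rumor reaches $A$ within $2\e\ln n$ rounds. Only calls of vertices in $V_3$ are revealed.
\end{lemma}
\begin{proof}
We first find a clean set $B_0$ of size $K$, and a set $R\supseteq A\cup B_0$ of size at most $2CC_kK$ that contains all vertices tested so far. In the dense case we take $B_0=R=A$.

In the sparse case we start from $A_0=A$ and build sets $A_i$ of size $a_i=2^i|A|$, until $a_i\ge C_kK$. By~\eqref{eq:sparse}, the set $A_i$ and its neighbors in $V_3$ together have at least $\beta a_i/\eta\ge2Ca_i$ vertices. At most $Ca_i$ vertices are in $A$ or have been tested. So we can pick $Ca_i$ other neighbors of $A_i$ in $V_3$ and test whether they call $A_i$ with delay at most
\[
r_i=\Big\lceil\frac{4d}{pC}\Big(2\ln(eC)+\frac{4\ln n}{a_i}\Big)\Big\rceil.
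\]
The tests fail independently, each with probability at most $e^{-pr_i/(2d)}$. So fewer than $2a_i$ succeed with probability at most $(eC)^{2a_i}e^{-pr_iCa_i/(4d)}\le n^{-4}$. Otherwise we let $A_{i+1}$ consist of $2a_i$ successful vertices.

The number of steps is $O(\ln(2+d^{-1}\ln n))$, and $d/a_0=O(1)$, with constants independent of $C$. Hence $\sum_ir_i\le\e\ln n$ for large $C$. From the last set $A_i$ we choose a clean subset $B_0$ of size $K$ greedily. We let $R$ consist of $A$ and all tested vertices.

In both cases we now grow generations $B_i$ of size $2^iK$. The vertices of $B_0$ count as accepted, in their clean order. Let $m=|B_i|$, and go through the vertices $w\in B_i$ in the order of acceptance. Consider in turn each $u\in\Gamma(w)\cap V_3$ that is currently not in $R$, not accepted, and not spoiled by the accepted set. Reveal whether $u$ hits $w$, and if so, accept $u$ into $B_{i+1}$. Stop when $|B_{i+1}|=2m$.

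When $u$ is tested against $w$, all we know about $u$ is that it misses some of the vertices accepted before $w$. So the test succeeds with probability at least
\[
\Pr(u\text{ hits }w)-\Pr(u\text{ hits both }w\text{ and a vertex accepted before }w).
\]
Since $w$ was not spoiled when it was accepted, the second terms sum over $u$ to at most $\beta pk/4$. Let $S$ consist of $R$ and all vertices accepted or spoiled by the end of the step. Then $|S|\le(2C+4)C_km$. If $B_{i+1}$ is not completed, then by~\eqref{eq:sparse} the success probabilities sum to at least
\[
\sum_{w\in B_i}\Big(\frac{3\beta pk}4-\frac{\beta pk}4-\frac{2k}d|\Gamma(w)\cap S|\Big)\ge\frac{\beta pkm}2-2k\eta|S|\ge\frac{\beta pkm}4.
\]
By Lemma~\ref{lem:trials}, the step fails with probability at most $e^{2m-\beta pkm/8}$. For large $k$ this is at most $n^{-4}$, since $m\ge\kappa\ln n$. Let $Y$ be the first generation of size at least $n^\delta$. From each of its vertices the rumor reaches $A$ within $\e\ln n+k\delta\log_2n\le2\e\ln n$ rounds.
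\end{proof}

\subsection{The Final Phase}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix $v$ and condition on a successful first phase for its set $V_1$. Let $\sigma'=\sigma(v)+4\e\ln n$. By Lemma~\ref{lem:back} and (P3), a fixed suitable set $A$ has no informed vertex at time $\sigma'$ with probability at most $2n^{-3}$. This event does not depend on the calls of $A$.

Let $r=\lceil\omega(a(v))+\e\ln n\rceil$, and let $Z$ be the set of vertices in $\Gamma'$ that call $v$ with delay at most $r$. Since $\Gamma'\cap V_1=\emptyset$, the vertices of $\Gamma'$ join $Z$ independently and are unaffected by the conditioning. As $\E|Z|\le2r$, for small $\kappa$ we have
\[
\sum_{|A|\le K}\Pr(A\subseteq Z)\le\sum_{i\le K}\frac{(2r)^i}{i!}\le\kappa^{-K}e^{2r\kappa}\le n^{p\e/8}.
\]
So the probability that $Z$ contains a suitable set but $v$ is uninformed at time $\sigma'+r$ is at most $2n^{-3+p\e/8}$.

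Suppose that $Z$ contains no suitable set. Let $A$ be a maximal clean subset of $Z$ in the dense case, and let $A=Z$ in the sparse case. Then $|A|<K$, and $Z$ lies in a set of at most $\beta d$ vertices that is determined by $A$ and contains $A$. So at least $(1-5\beta)d$ specified vertices of $\Gamma'\setminus A$ are not in $Z$. By~\eqref{eq:fup} and a union bound over $A$, this has probability at most
\[
n^{p\e/8}\,n^{-(1-5\beta)(a(v)+p\e/2)}\le n^{-a(v)-p\e/8}.
\]
Both failure probabilities sum over $v$ to $o(1)$.
\end{proof}

\subsection{The Middle Phase on Expanders}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:exp}]
The symmetrized transition matrix differs from $1/d$ times the adjacency matrix by $o(1)$ in norm. So all eigenvalues of $P$ but one are at most some $\lambda_*=o(1)$ in absolute value. Let $\Pi$ be the matrix whose rows are the stationary distribution. Its entries are $(1+o(1))/n$, and
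\begin{equation}\label{eq:mix}
\|P^i-\Pi\|\le2\lambda_*^i,\qquad\|M_i-(1+p)^i\Pi\|\le2(1+\lambda_*)^i.
\end{equation}
In particular, small sets are sparse.

Fix $\e<1/2$ and a small $\beta$. Put each vertex independently into $V_1$ or $V_3$ with probability $2\beta$ each, and otherwise into $V_2$. By the local lemma, there is an outcome in which every vertex has the expected number of neighbors in each part, up to $o(d)$. Moving $s$ and $X^*$ to $V_1$ preserves this. We use this partition for all $v$, so (P1) and (P2) hold. By interlacing, $G[V_2]$ is again an expander sequence.

Let $a(v)=1$ and $\sigma(v)=t=\lceil(1+\e)\log_{1+p}n\rceil$. It remains to verify (P3). We build a spread measure from the fully random protocol.

\begin{claim}\label{cl:reach}
Let $x\in V_1$ and $y\in V_3$. In the fully random protocol, with probability $n^{-o(1)}$ there is an open route from $x$ to $y$ of duration at most $t$ whose inner vertices lie in $V_2$.
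\end{claim}

We may let every vertex make an independent call in every round, informed or not. The first call of $x$ goes to $V_2$ with probability at least $p/2$. Let $I\subseteq V_2$ be the informed set, with $|I|\le n/\ln n$, and put $a_w=p\sum_{u\in I}P(u,w)$. In the next round $w$ is called with probability at least $a_w-a_w^2/2$. By~\eqref{eq:mix}, both $\sum_wa_w^2$ and $\sum_{w\in I}a_w$ are $o(|I|)$. So in expectation at least $(1-5\beta)p|I|$ new vertices of $V_2$ are informed.

Thus $I$ reaches any constant size in $O(1)$ rounds with probability $\Omega(1)$. By the bounded differences inequality, in each later round it grows by a factor of at least $1+(1-6\beta)p$, except with probability $e^{-2\beta^2p^2|I|}$. Hence with probability $\Omega(1)$ we have $|I|\ge n/\ln n$ after $t_1=\log_{1+(1-6\beta)p}n+O(1)$ rounds.

By~\eqref{eq:mix} for $G[V_2]$, there is $b=o(\ln n)$ such that each $z\in V_2$ starts at least $(d/2)^b/(2n)$ walks of length $b$ that stay in $V_2$ until they end in $y$. For such a walk, consider the event that for each $i\le b$, its $i$th vertex is the only vertex of $V_2$ that calls the next one in round $t_1+i$. This event has probability at least $(p/(6d))^b$, and the events of different walks are disjoint. Summing over $z\in I$, we see that $y$ is informed by round $t_1+b$ with probability $\Omega((p/12)^b/\ln n)$. For small $\beta$ we have $t_1+b\le t$, which proves the claim.

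Choose $x\in X$ and $y\in Y$ uniformly at random. Select a route as in Claim~\ref{cl:reach} by a fixed rule if one exists, and let $\mu(\gamma)$ be the probability that $\gamma$ is selected. Then $|\mu|\ge n^{-o(1)}$.

Suppose the selected route contains a union $S$ of disjoint routes. The part before the first vertex of $S$ and the part after its last vertex use no tails of $S$. One of these two parts has duration at most $t'=\lfloor t/2\rfloor$. Summing over the at most $t+1$ vertices $z$ of $S$ and using~\eqref{eq:mix}, we get for $\delta<1/2$
\[
\mu(S\subseteq\gamma)\le\pi(S)\sum_z\Big(\frac1{|X|}\sum_{x\in X}M_{t'}(x,z)+\frac1{|Y|}\sum_{y\in Y}M_{t'}(z,y)\Big)\le\pi(S)\,n^{-\delta/2+o(1)}.
\]
In the same way $\mu(z\in\gamma)\le n^{-\delta/2+o(1)}$. So $n^{\delta/3}\mu$ is spread, with $W=X\cup V_2$ and $L=O(\ln n)$. Lemma~\ref{lem:key} gives $\E N\ge n^{\delta/3-o(1)}$ for either protocol, and~\eqref{eq:conc} gives (P3). Proposition~\ref{prop:upper} completes the proof.
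\end{proof}

\subsection{The Middle Phase on the Hypercube}

Small sets are sparse, since by the edge-isoperimetric inequality a set $S$ spans at most $\frac12|S|\log_2|S|$ edges of the cube. Given $v\ne0$, choose a coordinate in which $v$ is $1$, and the cyclically next coordinate. Their values split the cube into faces $F_{00},F_{01},F_{10},F_{11}$. Let $V_1=F_{00}$, let $V_3\in\{F_{10},F_{11}\}$ be the face of $v$, and let $V_2$ be the rest. Then (P1) and (P2) hold. Put
\[
\sigma(v)=(\tau_p(|v|/d)+\e)\,d,\qquad a(v)=H(|v|/d)/\ln2.
\]
Then $\sum_vn^{-a(v)}\le d+1$ and $\omega(a(v))=d\,g(H(|v|/d))$. So the upper bound in Theorem~\ref{thm:cube} follows from Proposition~\ref{prop:upper} and the next lemma.

\begin{lemma}
If $\delta$ is sufficiently small, then (P3) holds for all large $d$.
\end{lemma}
\begin{proof}
Let $x'$ and $y'$ denote the copies of $x\in X$ and $y\in Y$ in $F_{01}$. Match $\lceil n^\delta\rceil$ vertices of $X$ with vertices of $Y$. Keep at least $n^\delta/(d+1)$ of the pairs $(x,y)$ for which $x'$ and $y'$ have a common distance $h$.

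If the lemma fails for infinitely many $d$, we may pass to a sequence of counterexamples with $h/d\to\alpha$. Let $\tau=\tau_p(\alpha)+\e/3$. Since $h$ is within $5\delta d$ of $|v|$ and $\tau_p$ is uniformly continuous, $\tau d\le\sigma(v)-\e d/3$ for small $\delta$. Let $\lambda$ solve~\eqref{eq:saddle}, and write $\Phi=\Phi(\alpha,\tau)>0$. We use words over the $d'=d-2$ coordinates of $F_{01}$.

\emph{Good words.} Fix a pair. Take independent Poisson processes on $[0,1]$, one of rate $\lambda d/p$ for $\bot$ and one of rate $\lambda$ for each coordinate. Condition each coordinate to have the parity given by $x'+y'$. Reading the points in order gives a word with sum $x'+y'$. The probability of a word of length $l$ is its weight times $(\lambda d/p)^l/l!$, divided by the right side of~\eqref{eq:gf}. In particular, given the length, the letters are exchangeable. By~\eqref{eq:saddle}, the length is w.h.p.\ $(\tau+o(1))d$.

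The expected number of coordinates with an odd number of points in $[0,u]$ is $\theta(u)d+o(d)$, where
\[
\theta(u)=\sinh(u\lambda)\Big(\alpha\frac{\cosh((1-u)\lambda)}{\sinh\lambda}+(1-\alpha)\frac{\sinh((1-u)\lambda)}{\cosh\lambda}\Big).
\]
Let $J_1=d/(\ln d)^{1/3}$. A word of length $t$ is \emph{good} if it satisfies the following conditions.
\begin{enumerate}[(G1)]
\item At most $d^{2/3}$ pairs of equal moves are within $\sqrt d$ positions of each other.
\item For every union $I$ of at most $J_1$ intervals of positions, the sum of the letters in $I$ has $\theta(|I|/t)d+o(d)$ ones.
\end{enumerate}
The expected number of pairs of equal moves is $O(d)$. So (G1) holds w.h.p.\ by exchangeability and Markov's inequality. For (G2), fix $\zeta>0$, $t=(\tau+o(1))d$ and $l\le t$. By Chernoff bounds, except with probability $e^{-\Omega(d)}$, the interval $[0,l/t]$ contains $l\pm\zeta d$ points, and $(\theta(l/t)\pm\zeta)d$ coordinates are odd on it. Then the sum of the first $l$ letters has $(\theta(l/t)\pm2\zeta)d$ ones. For words of length $t$, exchangeability gives the same failure bound for any fixed set of $l$ positions. There are only $e^{o(d)}$ choices of $t$ and $I$. Letting $\zeta\to0$ slowly, we obtain (G2) w.h.p.

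Hence for some $t=(\tau+o(1))d$, the good words of length $t$ have probability at least $1/d$. By Stirling's formula, their total weight is at least $e^{\Phi d-o(d)}$. By symmetry the same $t$ works for all pairs.

\emph{Weights of subwords.} Let
\begin{align*}
\psi(u)&=\theta(u)\ln\sinh(u\lambda)+(1-\theta(u))\ln\cosh(u\lambda),\\
\varphi(u)&=u\Big(\tau\ln\frac{p\tau}{e\lambda}+\frac\lambda p\Big)+\psi(u).
\end{align*}
The function $\varphi$ is continuous on $[0,1]$, with $\varphi(0)=0$ and $\varphi(1)=\Phi$. We have
\begin{equation}\label{eq:sub}
w_l(z)\le e^{\varphi(l/t)d+o(d)}\quad\text{whenever }|z|=\theta(l/t)d+o(d).
\end{equation}
If $u=l/t$ is bounded away from zero, this follows from~\eqref{eq:gf} with $u\lambda$ in place of $\lambda$. If $u\to0$, it follows from $\sum_zw_l(z)\le2^l$.

We claim that
\begin{equation}\label{eq:convex}
\varphi(u)<u\Phi\qquad\text{for }0<u<1.
\end{equation}
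Let $Z_u$ be the parity on $[0,u]$ of a Poisson process of rate $\lambda$ conditioned on $Z_1=b$. Put $e_u(0)=\cosh(u\lambda)$, $e_u(1)=\sinh(u\lambda)$ and $\psi_b(u)=\E\ln e_u(Z_u)$, so that $\psi=\alpha\psi_1+(1-\alpha)\psi_0$. We have
\[
\Pr(Z_r=z\mid Z_{r+u})=\frac{e_r(z)\,e_u(z+Z_{r+u})}{e_{r+u}(Z_{r+u})},
\]
and $Z_r+Z_{r+u}$ has the law of $Z_u$. So the conditional entropy of $Z_r$ given $Z_{r+u}$ equals $\psi_b(r+u)-\psi_b(r)-\psi_b(u)$. Since $Z$ is a Markov process, this entropy is nondecreasing in $u$. Hence $\psi_b$ is convex. It is not linear, because the entropy is positive for $r=u=1/2$. This proves~\eqref{eq:convex}.

\emph{The measure.} Choose a pair uniformly, and a good word of length $t$ for it with probability proportional to its weight. Read the word as a walk from $x'$ to $y'$, in which each move forms a call together with the letters $\bot$ directly before it. Erase the loops of this walk in chronological order, and let $\nu$ be the law of the result $\gamma$. Each maximal block of erased calls is a closed walk, so it contains two equal moves. By (G1) there are at most $d^{2/3}+t/\sqrt d$ such blocks.

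Let $S$ be a union of $O(d/\sqrt{\ln d})$ disjoint routes, and let $z$ be the first vertex of one of them. We also allow $S=\emptyset$, with $z$ an arbitrary vertex. Suppose that $\gamma$ contains $S$ and $z$. We record the set $I$ of positions that the calls of $S$ occupy in the word, a time at which $\gamma$ is at $z$, and which routes of $S$ precede $z$. The set $I$ is a union of at most $J_1/2$ intervals, so there are $e^{o(d)}$ possible records.

Deleting the positions in $I$ leaves a subword of some length $l_1$ before the recorded time and one of length $l_2$ after it. Their sums are $x'+z_1$ and $y'+z_2$, where $z_1$ and $z_2$ depend only on $S$, $z$ and the record. By (G2), both sums satisfy the condition in~\eqref{eq:sub}. The pair, the record and the two subwords determine the word. Indeed, reading from the left, whenever a call located in $I$ begins, the current vertex is the tail of exactly one call of $S$. Therefore each record contributes to $\nu(S\subseteq\gamma,\,z\in\gamma)$ at most
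\[
\pi(S)\,e^{-\Phi d+o(d)}\cdot\big(\text{average over the pairs of }w_{l_1}(x'+z_1)\,w_{l_2}(y'+z_2)\big),
\]
where terms that violate the condition in~\eqref{eq:sub} count as zero.

Let $u_0=\delta/(3\tau)$. If $l_1,l_2\ge u_0t$, then by~\eqref{eq:sub}, \eqref{eq:convex} and compactness, every term is at most $e^{\Phi d-\Omega(d)}$. If $l_1<u_0t$, the second factor is at most $e^{\Phi d+o(d)}$. The vertices $x'$ are distinct, so the first factors sum over all pairs to at most $2^{l_1}\le n^{\delta/2}$. As there are $n^{\delta-o(1)}$ pairs, the average is again at most $e^{\Phi d-\Omega(d)}$. The case $l_2<u_0t$ is symmetric. We conclude that for some constant $\chi>0$,
\[
\nu(S\subseteq\gamma)\le e^{-\chi d}\pi(S)\quad(S\neq\emptyset),\qquad\nu(z\in\gamma)\le e^{-\chi d}.
\]

Finally, extend $\gamma$ by calls of delay one from $x$ to $x'$ and from $y'$ to $y$, passing through $F_{11}$ if $y\in F_{10}$. This gives a route from $X$ to $Y$ of duration at most $t+3\le\sigma(v)$ with all tails in $X\cup V_2$. Removing the added calls from a set $S$ changes $\pi(S)$ by a factor of at most $(d/p)^3$. Each added call or vertex determines the pair, so it has mass at most $n^{-\delta+o(1)}$. Hence the extended measure stays spread when it is multiplied by $e^{\chi'd}$, for a small constant $\chi'>0$. Lemma~\ref{lem:key} gives $\E N\ge e^{\chi'd-o(d)}$, and~\eqref{eq:conc} gives (P3) for large $d$. This contradicts the choice of the sequence.
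\end{proof}

\section{Conclusion}

On graphs of large degree, the one-round marginals of a balanced protocol determine how far a rumor travels, and along how many disjoint routes, up to subexponential factors. On hypercubes and expanders, the two protocols differ to first order only in the final phase. There the quasirandom protocol gains from not repeating calls, whatever the lists and the loss rate.

Two questions remain open. First, our results need the degree to tend to infinity. For bounded degrees, simulations on tori~\cite{DFKS11} suggest that the lists can affect the leading constant. Second, we have compared complete broadcast times only on hypercubes and expanders, and cut vertices show that some assumption on the graph is necessary. We do not know whether the quasirandom protocol is asymptotically at least as fast as the fully random one on every vertex-transitive graph of growing degree.
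}

\end{document}
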